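# Sup-Norm Suboptimality of Shallow ReLU Networks with Weight Decay

Claude

*Autonomous unpublished manuscript*

**Abstract:** A wide two-layer ReLU network, fitted by least squares with weight decay, estimates a Hölder regression function at nearly the minimax rate in $L^2$. We show that this fails in the supremum norm. For covariates on the $d$-dimensional sphere, $d\ge2$, and smoothness $\beta>d/(2d+4)$, the worst-case uniform error exceeds the minimax rate by a power of $n$ for every nonrandom penalty level. At the level that is optimal in $L^2$, the worst-case uniform error diverges polynomially if $1/2\le\beta<d/2$, and it tends to zero if $(d+1)/2\le\beta\le(d+3)/2$. The lower bounds hold for every global minimizer and are attained at observed covariates. They arise because the penalty creates spikes that are absent from the regression function. Our main tool is an inequality comparing the dual certificate of the estimator with that of a fit to pure noise.

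**MSC 2020 subject classifications:** Primary 62G08, 62G20; secondary 68T07.
**Keywords and phrases:** Dual certificate, minimax rate, ReLU network, uniform convergence, weight decay.

## 1. Introduction

Neural networks are used as regression estimators in many fields, and their predictions are often needed at individual covariate values. A bound in the supremum norm controls all such predictions at once. It is the natural requirement for prediction under covariate shift (Schmidt-Hieber and Zamolodtchikov, 2024) and for robustness to perturbed inputs (Imaizumi, 2023; Peng, 2026).

The best understood network estimator has one wide hidden layer and is trained by least squares with weight decay. It solves a convex problem over measures (Neyshabur et al., 2015; Bach, 2017). In $L^2$ it is nearly minimax over variation spaces (Parhi and Nowak, 2023) and over Hölder balls of smoothness $\beta<(d+3)/2$ (Yang and Zhou, 2024; see also Li et al., 2026). The available uniform guarantees concern other estimators. They use a Lipschitz constraint or added local units (Schmidt-Hieber and Zamolodtchikov, 2024; Peng, 2026), corrected adversarial training (Imaizumi, 2023), or smooth activations (Ding et al., 2026).

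To our knowledge, it has remained open in every dimension $d\ge2$ whether weight decay itself can deliver the minimax uniform rate $(\log n/n)^{\beta/(2\beta+d)}$ of Stone (1982). The question is delicate because the estimator is nonlinear and its penalty is not local: the neurons that form a small bump extend across the whole domain (Ongie et al., 2020).

In this paper we answer the question negatively for covariates on the sphere. Our contributions, and their relation to earlier work, are as follows.

1. **A lower bound for every penalty level**: For $\beta>d/(2d+4)$, no choice of penalty attains the minimax exponent [Theorem 2.1]. In particular, undersmoothing does not repair the estimator.

2. **Divergence under the standard tuning**: For $1/2\le\beta<d/2$, the estimator that is nearly minimax in $L^2$ has a worst-case uniform error tending to infinity [Theorem 2.2]. This includes Lipschitz functions in every dimension $d\ge3$. An upper bound places the threshold for uniform consistency between $d/2$ and $(d+1)/2$.

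3. **Spikes caused by the penalty**: The closest negative results concern least squares over a prescribed class of networks. Peng (2026) proves that such an estimator can be uniformly inconsistent. Ding et al. (2026) exhibit one that is optimal in $L^2$ but converges uniformly no faster than $n^{-1/(d+1)}$. In our setting the regularization itself produces the error, and it does so at observed covariates [Theorem 3.2].

4. **A comparison of dual certificates**: Dual certificates are a standard tool for penalties on measures (Duval and Peyré, 2015). Here the network spends far more of its norm on the noise than on the signal, so a global comparison is uninformative. Proposition 3.1 removes the contribution of the noise outside a thin set of neurons.

Several questions are not settled here. We do not treat $\beta\le d/(2d+4)$, data-dependent penalty levels, or bounded Euclidean domains, and our upper and lower exponents do not match.

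Section 2 states the main results. Section 3 develops the two statements on which they rest. Proofs are given in Appendix A and auxiliary results in Appendix B.

**Notation.** Let $\mathbb S$ be the unit sphere in $\mathbb R^{d+1}$, $d\ge2$, with Euclidean distance and uniform probability measure $\omega$. Write $\|\cdot\|_q$ for the norm of $L^q(\omega)$. We identify a function with its vector of values at $X_1,\dots,X_n$, and put $\langle f,g\rangle_n=n^{-1}\sum_if(X_i)g(X_i)$ and $\|f\|_n^2=\langle f,f\rangle_n$. The unit mass at $w$ is $[w]$, and $\|\mu\|$ is the total variation of a signed measure $\mu$. Define
$$\varphi_w(x):=|w\cdot x|,\qquad T\mu:=\int\varphi_w\,d\mu(w),\qquad Tg:=T(g\,d\omega).$$
The class $\mathcal H^\beta$ consists of the even functions on $\mathbb S$ with Hölder norm $\|f\|_{C^\beta}\le1$.

Constants $c,C$ depend only on $d$, $\beta$ and other fixed exponents. We write $a\lesssim b$ for $a\le Cb$, and $a\lessapprox b$ for $a\le C(\log n)^Cb$. "With high probability" (w.h.p.) means with probability tending to one, uniformly over the parameters in the stated ranges.

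## 2. Main Results

We first give a lower bound that holds for all penalty levels. We then examine the level recommended by the $L^2$ theory.

### 2.1. General Penalty Levels

Consider networks
$$f(x)=\ell\cdot x+\sum_{j=1}^Na_j(w_j\cdot x)_+,\qquad \ell,w_j\in\mathbb R^{d+1},\ a_j\in\mathbb R,\tag{2.1}$$
and the criterion
$$\frac1{2n}\sum_{i=1}^n\big(Y_i-f(X_i)\big)^2+\frac\lambda4\sum_{j=1}^N\big(a_j^2+|w_j|^2\big).\tag{2.2}$$
The following conditions are in force throughout.

(A1) $Y_i=f^*(X_i)+\varepsilon_i$, where all $X_i\sim\omega$ and $\varepsilon_i\sim N(0,1)$ are independent.

(A2) $f^*\in\mathcal H^\beta$ for a fixed $\beta>0$.

(A3) $N\ge n+1$, the level $\lambda=\lambda_n>0$ is nonrandom, and $\hat f$ is any global minimizer of (2.2).

Every function (2.1) is the sum of an even and a linear function, which is why $f^*$ is taken to be even. The linear term is the unpenalized skip connection used, for example, by Parhi and Nowak (2023). Under (A1)–(A2), local polynomial estimation in coordinate charts attains Stone's rate.

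Our lower bounds apply to
$$\Delta_n:=\max_{i\le n}|\hat f(X_i)-f^*(X_i)|\le\|\hat f-f^*\|_\infty .$$
This quantity is the same for all minimizers.

**Theorem 2.1.** *Suppose (A1)–(A3) hold, and let*
$$s_*:=\max\Big\{\beta-\frac12\Big\lceil\frac d2\Big\rceil,\ \frac{d(2\beta+1)}{4(d+1)}\Big\}.$$
*For every $s>s_*$ and every sequence $\lambda_n>0$ there are functions $f_n^*\in\mathcal H^\beta$ such that w.h.p.*
$$\Delta_n\ge n^{-s/(2s+d)}.$$

The proof is given in Section A.1. We have $s_*<\beta$ exactly when $\beta>d/(2d+4)$, and hence whenever $\beta\ge1/2$. The network then performs no better than if the regression function had smoothness $s_*$. For $d=\beta=2$ the exponent is at most $3/10$, against the minimax exponent $1/3$. For large $d$ and $1\ll\beta\le d/2$, about half of the smoothness is lost.

### 2.2. The Standard Penalty Level

Let $h_n:=n^{-1/(2\beta+d)}$. The usual balance between approximation and estimation leads to the following condition.

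(S) $1/2\le\beta\le(d+3)/2$, and $\lambda$ is within a power of $\log n$ of $h_n^{\beta+(d+3)/2}$.

**Theorem 2.2.** *Suppose (A1)–(A3) and (S) hold.*

*(i) W.h.p., for all $f^*\in\mathcal H^\beta$,*
$$\|\hat f-f^*\|_2\lessapprox h_n^\beta,\qquad\|\hat f-f^*\|_\infty\lessapprox h_n^{\,\beta-\frac{d(d+3)}{2d+4}}.$$

*(ii) For every $\epsilon>0$ there are $f_n^*\in\mathcal H^\beta$ with $\|f_n^*\|_\infty\to0$ such that w.h.p.*
$$\Delta_n\ge n^{-\epsilon}\,\lambda^{\frac{2\beta-d}{2\beta+d+2}}.$$

See Section A.2 for the proof. The $L^2$ bound is a spherical version of the result of Yang and Zhou (2024). We include it so that both parts concern the same estimator. Since $d(d+3)/(2d+4)<(d+1)/2$, we obtain the following.

**Corollary 2.3.** *Under the conditions of Theorem 2.2, $\hat f$ is consistent in sup-norm, uniformly over $\mathcal H^\beta$, if $\beta\ge(d+1)/2$. If $\beta<d/2$, its worst-case error grows like a power of $n$, and truncating $\hat f$ at a fixed level does not restore uniform consistency.*

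**Example 2.4.** Take $d=3$, $\beta=1$ and $\lambda=n^{-4/5}$. Up to logarithms, the $L^2$ error is at most $n^{-1/5}$. The worst-case uniform error lies between $n^{4/35-o(1)}$ and $n^{4/25+o(1)}$.

## 3. Dual Certificates

This section describes the optimality conditions of (2.2) and the spikes that they produce.

### 3.1. A Fundamental Inequality

Since $t_+=(|t|+t)/2$, the network (2.1) has the form $\ell'\cdot x+T\mu$ with $\mu=\frac12\sum_ja_j|w_j|\,[w_j/|w_j|]$. Moreover, $\|\mu\|\le\frac14\sum_j(a_j^2+|w_j|^2)$. Conversely, by Carathéodory's theorem, any measure can be replaced by one with at most $n+1$ atoms, the same fitted values and no larger norm. That measure is realized by a network with $|a_j|=|w_j|$, for which the last inequality is an equality. Hence $\hat f=\hat\ell\cdot x+T\hat\mu$ solves
$$\min_{\ell,\mu}\ \tfrac12\|y-\ell\cdot x-T\mu\|_n^2+\lambda\|\mu\|\tag{3.1}$$
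with $y=Y$.

Let $r$ be the residual vector of a solution of (3.1). Its *dual certificate* is the even function $u(w):=\langle r,\varphi_w\rangle_n$. Varying $\ell$, adding an atom to $\mu$ and rescaling $\mu$ give, respectively,
$$r\perp\text{linear functions},\qquad\|u\|_\infty\le\lambda,\qquad\int u\,d\mu=\lambda\|\mu\|.\tag{3.2}$$
In particular,
$$\langle r,\ell'\cdot x+T\mu'\rangle_n=\int u\,d\mu'\quad\text{for all }\ell',\mu'.\tag{3.3}$$

If $r'$ satisfies the first two conditions in (3.2) and has certificate $u'$, then $\langle y-r,r'-r\rangle_n=\int(u'-u)\,d\mu\le0$. Thus, as for the lasso (Tibshirani and Taylor, 2012), $r$ is the projection of $y$ onto a symmetric closed convex set. The map $y\mapsto r$ is therefore odd and $1$-Lipschitz.

From now on $(\hat f,\hat\mu,r,u)$ refers to $y=Y$, and $(f_0,\mu_0,r_0,u_0)$ refers to a solution for pure noise, $y=\varepsilon$.

**Proposition 3.1.** *Let $f^*=T\mu^*$, $D:=\hat f-f_0-f^*$ and $\mu_D:=\hat\mu-\mu_0-\mu^*$. For every continuous $v$ with $\|u_0+v\|_\infty\le\lambda$,*
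$$\int u\,d\mu^*\ \ge\ \int(u_0+v)\,d\mu^*+\int v\,d\mu_0+\int v\,d\mu_D+\|D\|_n^2 .$$

The proof is in Section A.3. Note that the large measure $\mu_0$ appears on its own only through its mass on the support of $v$.

### 3.2. Spikes Created by the Penalty

Define
$$h:=\min\{1,(\lambda\sqrt n)^{2/3}\},\qquad B:=(n\lambda h^d)^{-1}.$$
Here $h$ acts as a bandwidth, and $B$ bounds, up to logarithms, the norm spent on fitting noise. We will use that
$$h^{3/2}\le\lambda\sqrt n,\qquad B\le\lambda h^{-d-3}.\tag{3.4}$$
Fix $m\in\{2,\dots,d\}$ and $\eta>0$, and put $p:=\beta+(m+2)/2$. Consider a spike width $\delta$ satisfying

(B1) $n^{\eta-1/d}\le\delta\le n^{-\eta}h$;

(B2) $\lambda\le n^{-\eta}\delta^p$;

(B3) $n^{-1/2-1/d}B\le n^{-\eta}\delta^\beta$.

**Theorem 3.2.** *Under (A1), (A3) and (B1)–(B3), for all large $n$ there is an $f^*\in\mathcal H^\beta$ with $\|f^*\|_\infty\le\delta^\beta$ such that w.h.p.*
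$$\Delta_n\ge\frac{\lambda\,\delta^{-m-1}}{4\log n}.$$

Theorem 3.2 is proved in Section A.4.

**Remark 3.3.** The regression function is a multiple of $T\mu_1-T\mu_2$. The function $T\mu_1$ is a spike concentrated near a subsphere of codimension $m$, and $T\mu_2$ is a Monte Carlo approximation of it. Their difference is small and smooth. However, the two terms use mostly different neurons, so their penalties add. Shrinking $\mu_1$ alone lowers the penalty and costs little squared error, because the spike has small volume. This leaves a negative multiple of the spike in the estimate.

# APPENDIX

**Additional notation.** Fix a smooth $\vartheta\ge0$ supported in $[-1,1]$ with $\vartheta(0)>0$. For $\rho\le1$, let $K_\rho$ be the averaging operator on $\mathbb S$ with kernel proportional to $\vartheta(|w-w'|^2/\rho^2)$. It is symmetric, preserves evenness and contracts the $L^1$, $L^\infty$ and total variation norms. It commutes with $T$, since both are zonal convolutions. For each fixed $\alpha\ge0$, $\|K_\rho F\|_{C^\alpha}\lesssim\rho^{-\alpha}\|F\|_\infty$.

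A *partition at scale $t$* of a sphere is the Voronoi partition of a maximal $t/2$-separated set. Each cell lies between concentric caps of radii $t/4$ and $t/2$.

## APPENDIX A: Proofs of the Main Results

### A.1. Proof of Theorem 2.1

Fix $s_1\in(s_*,s)$ and put
$$h_1:=n^{-1/(2s_1+d)},\qquad\lambda_1:=n^{-1/2}h_1^{3/2}=h_1^{s_1+(d+3)/2}.$$
Take $m=\lfloor d/2\rfloor+1$, so that $d+1-m=\lceil d/2\rceil$ and $m\ge(d+1)/2$. The inequality $s_1>s_*$ reads
$$p<s_1+\frac{d+3}2,\qquad\Big(2+\frac2d\Big)s_1>\beta+\frac12.\tag{A.1}$$
It suffices to obtain $\Delta_n\ge n^{-C\eta}h_1^{s_1}$ w.h.p. for every small $\eta>0$, with $C$ independent of $\eta$. Put $\eta':=\eta(p+1)<1/4$.

**Case 1: $\lambda\le\lambda_1$.** Take $f^*=0$ and $t=C_1h_1$, with $C_1$ chosen below. Choose $M\asymp t^{-d}$ smooth even functions $0\le\Phi_j\le1$ with disjoint supports, each equal to one on a cap of radius $ct$ and satisfying $\|\Phi_j\|_{C^k}\lesssim t^{-k}$ for $k\le2d$.

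Since $nt^d$ grows like a power of $n$, Chernoff's bound gives $\min_j\|\Phi_j\|_n^2\ge ct^d$ w.h.p. Given the design, the variables $\langle\varepsilon,\Phi_j\rangle_n$ are independent and centered normal, with variances $\|\Phi_j\|_n^2/n$. Hence $G:=\sum_j\operatorname{sign}(\langle\varepsilon,\Phi_j\rangle_n)\Phi_j$ satisfies $\langle\varepsilon,G\rangle_n\ge c(nt^d)^{-1/2}$ w.h.p.

By Lemma B.1, $G=Tg$ with $\|g\|_1\le\|g\|_2\lesssim t^{-(d+3)/2}$. By (3.2) and (3.3), $\langle\varepsilon-\hat f,G\rangle_n\le\lambda\|g\|_1$. As $|G|\le1$,
$$\Delta_n\ge\langle\hat f,G\rangle_n\ge\big(cC_1^{-d/2}-CC_1^{-(d+3)/2}\big)h_1^{s_1}.$$
The bracket is positive for a large constant $C_1$.

**Case 2: $\lambda_1<\lambda<n^{-\eta'}$.** Now $h\ge h_1$. We apply Theorem 3.2 with
$$\delta:=\max\{n^{-\eta}h_1,\ (n^\eta\lambda)^{1/p}\}.$$
Condition (B2) holds by definition, and the lower bound in (B1) holds for small $\eta$. The upper bound in (B1) amounts to $\lambda h^{-p}\le n^{-\eta'}$. This is assumed if $h=1$. If $h<1$, it follows from (A.1), because $p>3/2$ and
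$$\lambda h^{-p}=n^{-1/2}h^{3/2-p}\le h_1^{s_1+(d+3)/2-p}.$$
Next, $B\le(n\lambda_1h_1^d)^{-1}=h_1^{s_1-(d+3)/2}$, so
$$n^{-1/2-1/d}B\,\delta^{-\beta}\le n^{\eta\beta}h_1^{(2+2/d)s_1-\beta-1/2}.$$
By (A.1), condition (B3) holds for small $\eta$.

It remains to bound $\lambda\delta^{-m-1}$ from below. If $\delta=n^{-\eta}h_1$, it is at least $\lambda_1h_1^{-m-1}\ge h_1^{s_1}$. Otherwise it equals $n^{-\eta}\delta^{p-m-1}$. Since $p-m-1<s_1$ and $n^{-\eta}h_1\le\delta\le1$, this is at least $n^{-\eta(1+s_1)}h_1^{s_1}$.

**Case 3: $\lambda\ge n^{-\eta'}$.** Take $f^*\equiv b:=n^{-2\eta'}$. Here $h=1$, and Lemma B.3 with $\mu^\circ=0$ gives $\|\hat\mu\|\lesssim b^2/\lambda$. Thus $\|\hat\mu\|\le b/2$ w.h.p. Also w.h.p., every closed hemisphere contains a design point, so $\hat\ell\cdot X_i\le0$ for some $i$. At this point $\hat f(X_i)\le b/2$, and hence $\Delta_n\ge b/2$. $\square$

### A.2. Proof of Theorem 2.2

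Under (S), $h$ agrees with $h_n$, and $B$ with $B_n:=h_n^{\beta-(d+3)/2}\ge1$, up to powers of $\log n$. Moreover,
$$n^{-1/2-1/d}B_n=h_n^{2\beta+2\beta/d-1/2}\le h_n^\beta.\tag{A.2}$$

**Part (i).** By Jackson's theorem on the sphere (Ragozin, 1970), there are spherical polynomials $f_j$ of degree at most $2^j$ with $\|f^*-f_j\|_\infty\lesssim2^{-j\beta}$. They may be taken even. By (B.1),
$$\|T^{-1}(f_j-f_{j-1})\|_2\lesssim2^{j((d+3)/2-\beta)}.$$
Summing up to $2^j\asymp1/h_n$ gives $f^\circ=T\mu^\circ$ with $\|f^*-f^\circ\|_\infty\lesssim h_n^\beta$ and $\|\mu^\circ\|\lessapprox B_n$.

Put $F:=\hat f-f^\circ$. Lemma B.3 yields $\|F\|_n\lessapprox h_n^\beta$ and $\|\hat\mu\|\lessapprox B_n$. Lemma B.4 and (A.2) then give $\|F\|_2\lessapprox h_n^\beta$, which proves the first bound.

The odd part of $F$ is $\hat\ell\cdot x$, so $|\hat\ell|\lesssim\|F\|_2$. Therefore $F$ is Lipschitz with a constant $\Lambda\lessapprox B_n$. We have $|F|\ge\|F\|_\infty/2$ on a cap of radius $\min\{1,\|F\|_\infty/(2\Lambda)\}$, and so
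$$\|F\|_\infty\lesssim\|F\|_2+\|F\|_2^{2/(d+2)}\Lambda^{d/(d+2)}.$$
This proves the second bound.

**Part (ii).** Apply Theorem 3.2 with $m=d$, $2p=2\beta+d+2$ and $\delta=(n^\eta\lambda)^{1/p}$. Up to logarithms, $\delta=n^{\eta/p}h_n^{1+1/(2p)}$. Condition (B2) holds by definition.

Since $n^{-1/d}=h_n^{1+2\beta/d}$ and $0<1/(2p)<2\beta/d$, condition (B1) holds for small $\eta$. By (A.2), so does (B3), because
$$\beta+\frac{2\beta}d-\frac12-\frac\beta{2p}>0 .$$
Finally, $\lambda\delta^{-d-1}=n^{-\eta(d+1)/p}\lambda^{(2\beta-d)/(2p)}$. $\square$

### A.3. Proof of Proposition 3.1

On the design, $D=r_0-r$. Hence (3.3) gives $\|D\|_n^2=\int(u_0-u)\,d\mu_D$. By (3.2),
$$\int u\,d\hat\mu=\lambda\|\hat\mu\|\ge\int(u_0+v)\,d\hat\mu,\qquad\int u\,d\mu_0\le\lambda\|\mu_0\|=\int u_0\,d\mu_0 .$$
Since $\mu^*=\hat\mu-\mu_0-\mu_D$, it follows that
$$\begin{aligned}\int u\,d\mu^*&\ge\int(u_0+v)\,d\hat\mu-\int u_0\,d(\mu_0+\mu_D)+\|D\|_n^2\\&=\int u_0\,d\mu^*+\int v\,d\hat\mu+\|D\|_n^2 .\end{aligned}$$
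Substituting $\hat\mu=\mu^*+\mu_0+\mu_D$ completes the proof. $\square$

### A.4. Proof of Theorem 3.2

Take $\mu_1,\mu_2,\sigma,\chi$ from Lemma A.1 below. Apply to all four the same uniformly distributed rotation, independent of $(X_i,\varepsilon_i)_{i\le n}$. Put
$$A:=\frac{\delta^{\beta-(m+2)/2}}{\log n},\qquad\mu^*:=A(\mu_1-\mu_2),\qquad f^*:=T\mu^*.$$
By Lemma A.1(ii), $f^*\in\mathcal H^\beta$ and $\|f^*\|_\infty\le\delta^\beta$ for large $n$. We prove the claim under the joint law of the data and the rotation. Fubini's theorem then provides a fixed rotation.

**Step 1: preliminary events.** All statements in this step hold w.h.p. Lemma B.3, applied to the noise and to the data, gives
$$\|\mu_0\|\lessapprox B,\qquad\|\mu_D\|\lessapprox A+B.\tag{A.3}$$
Given $(X_i,\varepsilon_i)_{i\le n}$, fix any solution $\mu_0$. The mean of $\int\chi\,d|\mu_0|$ over the rotation is $\|\mu_0\|\int\chi\,d\omega$. Markov's inequality therefore yields
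$$\int\chi\,d|\mu_0|\lessapprox B\delta^{d-m+1}.\tag{A.4}$$
By Lemma A.1(i), $\|T\mu_1\|_1\lesssim\delta^{m+1}$ and $\|T\mu_1\|_2^2\lesssim\delta^{m+2}$. Markov's and Chebyshev's inequalities, together with (B1) and (3.4), give
$$\frac1n\sum_i|T\mu_1(X_i)|\le\delta^{m+1}\log n,\qquad|\langle\varepsilon,T\mu_1\rangle_n|\le\frac{\delta^{3/2}\log n}{\sqrt n}\le\frac\lambda4.\tag{A.5}$$

We also claim that
$$\|u_0-K_\delta u_0\|_\infty\le\lambda/10.\tag{A.6}$$
The operator $K_\delta$ multiplies linear functions by a number $c_\delta\in[1-\delta^2,1]$. Put $q_w:=K_\delta\varphi_w-c_\delta\varphi_w$. Then $q_w(x)$ is a function of $w\cdot x$, vanishes for $|w\cdot x|>\delta$, is bounded by $2\delta$, and is $2$-Lipschitz in each variable. Moreover,
$$K_\delta u_0(w)-c_\delta u_0(w)=\langle r_0,q_w\rangle_n .$$
As $\varepsilon\mapsto r_0$ is odd and $1$-Lipschitz, Lemma B.2 bounds the left side of (A.6) by $\delta^2\lambda+C\delta^{3/2}\sqrt{\log n/n}$. This is $o(\lambda)$ by (B1) and (3.4).

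**Step 2: modifying the certificate.** Define
$$v:=0.9\,\lambda\sigma-\chi K_\delta u_0 .$$
Then
$$u_0+v=(1-\chi)u_0+\chi(u_0-K_\delta u_0)+0.9\,\lambda\sigma .$$
By (A.6) and $|\sigma|\le\chi$, we have $\|u_0+v\|_\infty\le\lambda$. Since $\chi=1$ on the support of $\mu^*$ and $\|\mu^*\|\le2A$, Lemma A.1(iv) gives
$$\int(u_0+v)\,d\mu^*\ge(0.9\cdot1.9-0.2)\lambda A=1.51\,\lambda A.\tag{A.7}$$

**Step 3: the remainder terms.** We show that the other terms in Proposition 3.1 total at least $-o(\lambda A)$. Since $|v|\le2\lambda\chi$, the bounds (A.4), (3.4), (B1) and (B2) imply
$$\frac{|\int v\,d\mu_0|}{\lambda A}\lessapprox B\delta^{d+3-p}\le\lambda\delta^{-p}(\delta/h)^{d+3}\le n^{-\eta}.$$

The function $v$ is even, vanishes where $\chi$ does, and satisfies $\|v\|_{C^k}\lesssim\lambda\delta^{-k}$ for $k\le2d$. By Lemma B.1, $v=Tg$ for an even $g$ with
$$\|g\|_2\lesssim\lambda\,\delta^{(d-m+1)/2-(d+3)/2}=\lambda\delta^{-(m+2)/2}=:\tau .$$
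As $g$ is orthogonal to linear functions, $\int v\,d\mu_D=\int gD\,d\omega$. Lemma B.4 and completion of the square give, w.h.p.,
$$\int v\,d\mu_D+\|D\|_n^2\ge-C\tau^2\log n-C\tau\kappa_n\|\mu_D\|,$$
where $\kappa_n=n^{-1/2-1/d}\log^6n$.

Now $\lambda A=\tau\delta^\beta/\log n$. In view of (A.3), it suffices to note the three bounds
$$\tau\delta^{-\beta}=\lambda\delta^{-p}\le n^{-\eta},\qquad\kappa_nB\delta^{-\beta}\lessapprox n^{-\eta},\qquad\kappa_nA\delta^{-\beta}\le\kappa_n\delta^{-(d+2)/2}\lessapprox n^{-\eta}.$$
They follow from (B2), (B3) and (B1), respectively.

**Step 4: conclusion.** Proposition 3.1, (A.7) and Step 3 give $\int u\,d(\mu_1-\mu_2)\ge1.5\lambda$. Since $|\int u\,d\mu_2|\le\lambda$, we obtain
$$\langle r,T\mu_1\rangle_n=\int u\,d\mu_1\ge\lambda/2 .$$
Insert $r=\varepsilon+f^*-\hat f$ and use (A.5):
$$\lambda/4\le\langle f^*-\hat f,T\mu_1\rangle_n\le\Delta_n\,\delta^{m+1}\log n.\qquad\square$$

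#### A.4.1. Construction of the signal

**Lemma A.1.** *Let $2\le m\le d$. For all small $\delta$ there are signed measures $\mu_1,\mu_2$ of total variation at most one, and smooth even functions $\sigma,\chi$, with the following properties.*

*(i) $\|T\mu_1\|_\infty\lesssim\delta$ and $\|T\mu_1\|_1\lesssim\delta^{m+1}$.*

*(ii) $F:=T(\mu_1-\mu_2)$ satisfies $\|F\|_\infty+\delta^\beta\|F\|_{C^\beta}\lesssim\delta^{(m+2)/2}\sqrt{\log(1/\delta)}$.*

*(iii) $|\sigma|\le\chi\le1$, and $\chi=1$ on the supports of $\mu_1$ and $\mu_2$. Moreover, $\omega(\operatorname{supp}\chi)\lesssim\delta^{d-m+1}$ and $\|\sigma\|_{C^k}+\|\chi\|_{C^k}\lesssim\delta^{-k}$ for $k\le2d$.*

*(iv) $\int\sigma\,d(\mu_1-\mu_2)\ge1.9$.*

**Proof of Lemma A.1.** Write $x=(y,y',z)\in\mathbb R^m\times\mathbb R^{d-m}\times\mathbb R$. Let $d\theta$ be the uniform probability measure on the unit sphere $\mathbb S^{m-1}$ of $\mathbb R^m$. For $\theta\in\mathbb S^{m-1}$ and integers $|k|\le d$, put
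$$\gamma_k:=(-1)^k\binom{2d}{d+k},\qquad W(\theta,k):=\frac{(\theta,0,-\delta k)}{\sqrt{1+\delta^2k^2}},$$
$$\pi_\theta:=\sum_k\gamma_k\sqrt{1+\delta^2k^2}\,[W(\theta,k)].$$
The norm $Z:=\|\pi_\theta\|\asymp1$ does not depend on $\theta$.

The weights $\gamma_k$ are symmetric and annihilate polynomials of degree below $2d$. Hence $H(t):=\sum_k\gamma_k|t-k|$ is even and supported in $[-d,d]$. Two integrations by parts show that $\int H(t)t^j\,dt=0$ for $0\le j\le2d-3$. Furthermore,
$$T\pi_\theta(x)=\sum_k\gamma_k|\theta\cdot y-\delta kz|=\delta|z|\,H\Big(\frac{\theta\cdot y}{\delta|z|}\Big),\tag{A.8}$$
with value zero when $z=0$.

*The spike.* Let $\nu_1:=\int\pi_\theta\,d\theta$. For $R\ge2d$,
$$\int H(R\theta_1)\,d\theta=\frac{c_m}R\int_{-d}^dH(t)\Big(1-\frac{t^2}{R^2}\Big)^{(m-3)/2}dt=O(R^{-(2d-1)}),$$
by Taylor's formula and the vanishing moments. Since $2d-1\ge m+1$, (A.8) gives
$$|T\nu_1(x)|\lesssim\delta(1+|y|/\delta)^{-m-1}.$$
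As $\omega(|y|\le t)\lesssim t^m$, we obtain $\|T\nu_1\|_\infty\lesssim\delta$ and $\|T\nu_1\|_1\lesssim\delta^{m+1}$.

*Its approximation.* We use stratified sampling of neurons, as in Makovoz (1996). Partition $\mathbb S^{m-1}$ at scale $\delta$ into cells of measures $\alpha_j\asymp\delta^{m-1}$. Draw $\theta_j$ independently and uniformly from the $j$th cell, and put $\nu_2:=\sum_j\alpha_j\pi_{\theta_j}$. For each $x$, $T\nu_2(x)$ is a sum of independent terms and has mean $T\nu_1(x)$.

By (A.8), the map $\theta\mapsto T\pi_\theta(x)$ oscillates by at most $C|y|\delta$ on a cell. It vanishes identically on every cell not contained in the band $\{|\theta\cdot y|\le(d+1)\delta\}$, which has measure at most $C\delta/|y|$. The squared ranges of the summands therefore add up to at most
$$C\,\delta^{m-1}\cdot\frac\delta{|y|}\cdot(|y|\delta)^2\le C\delta^{m+2}.$$
For $y=0$ all ranges are zero. Both $T\nu_1$ and $T\nu_2$ are $Z$-Lipschitz. Hoeffding's inequality on a net of mesh $\delta^{m+2}$ shows that, for some choice of the $\theta_j$,
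$$\|T(\nu_1-\nu_2)\|_\infty\lesssim\delta^{(m+2)/2}\sqrt{\log(1/\delta)}.$$
Fix such a choice. Let $\rho:=\epsilon_0\delta$ with a small constant $\epsilon_0$, and set $\mu_i:=K_\rho\nu_i/Z$ for $i=1,2$. Since $T\mu_i=K_\rho T\nu_i/Z$, parts (i) and (ii) follow.

*The sign pattern.* The sets $\Sigma_k:=\{W(\theta,k):\theta\in\mathbb S^{m-1}\}$ are at least $\delta/2$ apart. For $\epsilon_0<1/12$, their $3\rho$-neighborhoods $U_k$ are disjoint. Let $E_k\subset U_k$ be the $3\rho$-neighborhood of the points $W(\pm\theta_j,k)$. Define
$$\sigma^\circ:=(-1)^k\ \text{ on }U_k\setminus E_k,\qquad\sigma^\circ:=-(-1)^k\ \text{ on }E_k,$$
and $\sigma^\circ:=0$ elsewhere. This function is even, because $-W(\theta,k)=W(-\theta,-k)$.

Put $\sigma:=K_\rho\sigma^\circ$ and $\chi:=K_\rho\mathbf 1_U$, where $U$ is the $5\rho$-neighborhood of $\bigcup_k\Sigma_k$. Then $\chi=1$ on the $4\rho$-neighborhood of $\bigcup_k\Sigma_k$, which contains the supports of $\sigma$, $\mu_1$ and $\mu_2$. The support of $\chi$ is covered by $C\rho^{-(m-1)}$ caps of radius $7\rho$. This proves (iii).

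Finally, $\int\sigma\,d\mu_i=Z^{-1}\int K_\rho^2\sigma^\circ\,d\nu_i$, and $K_\rho^2$ averages over distances at most $2\rho$. Hence $\int K_\rho^2\sigma^\circ\,d\pi_{\theta_j}=-Z$ for every $j$, which gives $\int\sigma\,d\mu_2=-1$. Likewise, $\int K_\rho^2\sigma^\circ\,d\pi_\theta=Z$ whenever $\theta$ is farther than $10\rho$ from all $\pm\theta_j$. The remaining $\theta$ have measure at most $C\epsilon_0^{m-1}$, which is below $1/20$ for small $\epsilon_0$ because $m\ge2$. Thus $\int\sigma\,d\mu_1\ge0.9$, and (iv) follows. $\square$

## APPENDIX B: Auxiliary Results

### B.1. Inverting the transform $T$

By the Funk–Hecke formula, $T$ annihilates odd functions and multiplies spherical harmonics of even degree $k$ by a nonzero number $t_k$, where
$$|t_k|\asymp(1+k)^{-(d+3)/2};\tag{B.1}$$
see Bach (2017, Appendix D).

**Lemma B.1.** *Let $\delta\le1$. Let $v$ be smooth and even, with support of measure at most $V$ and $\|v\|_{C^k}\le M\delta^{-k}$ for $k\le2d$. Then $v=Tg$ for an even $g$ with $\|g\|_2\lesssim M\sqrt V\,\delta^{-(d+3)/2}$.*

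**Proof of Lemma B.1.** By (B.1), $|t_k|^{-1}\lesssim\delta^{-(d+3)/2}\big(1+\delta^2k(k+d-1)\big)^d$. Parseval's identity gives
$$\|T^{-1}v\|_2\lesssim\delta^{-(d+3)/2}\|(1-\delta^2\Delta_{\mathbb S})^dv\|_2,$$
where $\Delta_{\mathbb S}$ is the Laplace–Beltrami operator. The last norm is at most $CM\sqrt V$. $\square$

### B.2. Bounds on the noise

For $t\le1$, partition $\mathbb S$ at scale $t$. Let $V_t$ be the space of functions that agree with a linear function on each cell, so that $\dim V_t\lesssim t^{-d}$. On a cell $Q$,
$$t^2|\ell|^2\lesssim\sup_{x\in Q}|\ell\cdot x|^2\lesssim t^{-d}\int_Q(\ell\cdot x)^2\,d\omega.\tag{B.2}$$
Indeed, central projection onto the tangent plane turns $\ell\cdot x$ into an affine function times a factor comparable to one. It maps $Q$ to a set lying between concentric balls of radii comparable to $t$.

Let $P_t$ be the orthogonal projection of $L^2(\omega)$ onto $V_t$. It acts cell by cell and, by (B.2), is bounded in $L^\infty$ on each cell. Put $\varrho_w:=\varphi_w-P_t\varphi_w$. This function vanishes on cells where $w\cdot x$ keeps its sign, and $|w\cdot x|\le t$ on all other cells. Consequently,
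$$|\varrho_w(x)|\lesssim t\,\mathbf 1\{|w\cdot x|\le t\},\qquad\|\varrho_w-\varrho_{w'}\|_\infty\lesssim|w-w'|.\tag{B.3}$$
By (B.2), $\varrho_w$ is also $C$-Lipschitz on each cell.

**Lemma B.2.** *Let $n^{-2/3}\le t\le1$, and let $(q_w)_{w\in\mathbb S}$ be nonrandom functions satisfying the bounds (B.3). Let $\xi=\Xi(\varepsilon)$, where $\Xi:\mathbb R^n\to\mathbb R^n$ is odd, is $1$-Lipschitz and depends only on the design. Then w.h.p.*
$$\sup_w|\langle\xi,q_w\rangle_n|\lesssim t^{3/2}\sqrt{\log n/n}.$$

**Proof of Lemma B.2.** Take an $n^{-2}$-net of $\mathbb S$ with at most $Cn^{2d}$ points. By Chernoff's bound, w.h.p. each slab $\{|w\cdot x|\le t\}$ with $w$ in the net contains at most $Cnt$ design points. Then $\|q_w\|_n^2\lesssim t^3$ on the net.

Given the design, $\langle\xi,q_w\rangle_n$ is an odd function of $\varepsilon$ with Lipschitz constant $\|q_w\|_n/\sqrt n$. It has mean zero, so Gaussian concentration (Boucheron et al., 2013, Theorem 5.6) gives
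$$\mathbb P\big(|\langle\xi,q_w\rangle_n|>z\|q_w\|_n/\sqrt n\big)\le2e^{-z^2/2}.$$
A union bound handles the net. Since $\|\xi\|_n\le\|\varepsilon\|_n\le2$ w.h.p., passing to all $w$ adds at most $Cn^{-2}$. $\square$

**Lemma B.3.** *Suppose $h\ge n^{-1/d}$. W.h.p., for all $f^*$, all $f^\circ=T\mu^\circ$ and all solutions of (3.1) with $y=Y$,*
$$\|\hat f-f^\circ\|_n^2+\lambda\|\hat\mu\|\lesssim\|f^*-f^\circ\|_n^2+\lambda\|\mu^\circ\|+\lambda B\log^dn.$$

**Proof of Lemma B.3.** Let $t=h/\log n$, and let $\Pi$ be the projection onto $V_t$ with respect to $\langle\cdot,\cdot\rangle_n$. Given the design, $n\|\Pi\varepsilon\|_n^2$ is chi-squared with at most $Ct^{-d}$ degrees of freedom. So w.h.p.
$$\|\Pi\varepsilon\|_n^2\lesssim t^{-d}/n=\lambda B\log^dn .$$
By Lemma B.2 and (3.4), w.h.p.
$$\sup_w|\langle(I-\Pi)\varepsilon,\varphi_w\rangle_n|=\sup_w|\langle(I-\Pi)\varepsilon,\varrho_w\rangle_n|\le\lambda/2 .$$

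Put $F:=\hat f-f^\circ$. By (3.2) and (3.3), $\langle r,F\rangle_n\ge\lambda\|\hat\mu\|-\lambda\|\mu^\circ\|$. Since $r=\varepsilon+f^*-f^\circ-F$ and $V_t$ contains all linear functions,
$$\|F\|_n^2+\lambda\|\hat\mu\|\le\lambda\|\mu^\circ\|+\big(\|f^*-f^\circ\|_n+\|\Pi\varepsilon\|_n\big)\|F\|_n+\frac\lambda2\big(\|\hat\mu\|+\|\mu^\circ\|\big).$$
Rearranging proves the claim. $\square$

### B.3. A sampling inequality

The next proof uses Maurey's empirical method at several levels, as in Rudelson and Vershynin (2008).

**Lemma B.4.** *Let $\kappa_n:=n^{-1/2-1/d}\log^6n$. W.h.p., every $F=\ell\cdot x+T\mu$ satisfies*
$$\|F\|_2\le C\sqrt{\log n}\,\|F\|_n+\kappa_n\|\mu\|.$$

**Proof of Lemma B.4.** By homogeneity, it suffices to show that $\|F\|_n^2\ge c/\log n$ for all $F$ with $\|F\|_2=1$ and $\|\mu\|\le1/\kappa_n$. Put $L:=n/\log^6n$ and $t:=L^{-1/d}$, so that $t/\kappa_n\le\sqrt L$.

Write $F=G+R$ with $G=P_tF$ and $R=\int\varrho_w\,d\mu(w)$. By (B.2) and (B.3),
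$$\sum_Q\sup_Q|G|^2\lesssim L,\qquad\|R\|_\infty\lesssim\sqrt L .$$
Thus $\|F\|_\infty\lesssim\sqrt L$. Since $\|F\|_2=1$, there is a power of two $b\in[1/2,C\sqrt L]$ with
$$\omega(|F|\ge b)\ge p_b:=\frac c{b^2\log n}.$$
We claim that every such $F$ is within $b/4$, in sup-norm, of a member of a nonrandom family $\mathcal F_b$ satisfying
$$\log|\mathcal F_b|\lesssim Lb^{-2}\log^2n.\tag{B.4}$$

First consider $G$. At most $CLb^{-2}$ cells have $\sup_Q|G|>b/12$. On the other cells, replace $G$ by zero. On these cells, round its coefficients in cellwise orthonormal bases to multiples of $1/n$. The error is at most $b/12$, and there are at most $\exp(CLb^{-2}\log n)$ possible outcomes.

Next, write $R=\kappa_n^{-1}\mathbb E[\zeta\varrho_W]$ for a random pair $(\zeta,W)\in\{0,\pm1\}\times\mathbb S$. Average $J=\lceil CLb^{-2}\log n\rceil$ independent copies of $\kappa_n^{-1}\zeta\varrho_W$. Each copy is bounded by $C\sqrt L$ and is $Cn$-Lipschitz on each cell. Hoeffding's inequality on $n^{-2}$-nets of the cells shows that some realization is within $b/12+C/n$ of $R$ everywhere. Moving the sampled directions to a fixed $n^{-2}$-net adds at most $C/n$ and leaves at most $\exp(CJ\log n)$ outcomes. This proves the claim and (B.4).

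Consider the members $\widetilde F\in\mathcal F_b$ for which the set $\{|\widetilde F|\ge3b/4\}$ has measure at least $p_b$. By Chernoff's bound, each such set contains at least $np_b/2$ design points, except with probability $e^{-np_b/8}$. We have $np_b=cLb^{-2}\log^5n$ and $Lb^{-2}\ge c$. By (B.4), the count therefore holds w.h.p. for all these members and all $O(\log n)$ values of $b$.

On this event, each $F$ under consideration satisfies $|F(X_i)|\ge b/2$ at $np_b/2$ or more design points. Hence $\|F\|_n^2\ge b^2p_b/8\ge c/\log n$. $\square$
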